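\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{On Complete Steady CR Yamabe Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V20; Secondary 35R03, 35K67}
\keywords{CR Yamabe soliton, CR Yamabe flow, Heisenberg group, Type II singularity.}

\begin{abstract}
We construct, in every dimension, a complete steady CR Yamabe soliton of positive Tanaka-Webster scalar curvature on the Heisenberg group. In dimension three, we prove that a complete steady CR Yamabe soliton with bounded scalar curvature $W$ and torsion $|A|\leq CW$ is either flat or, up to scaling, this soliton. No symmetry, sphericity, noncollapsing or topological condition is assumed. We also show, in every dimension, that the soliton models finite time Type II singularities of the complete CR Yamabe flow, and we find their exact blow-up rate.
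\end{abstract}

\maketitle

\section{Introduction}

Steady solitons are the expected models for the slowly forming, or Type II, singularities of geometric flows. For the Ricci flow the basic example is the Bryant soliton, and Brendle \cite{br} proved Perelman's assertion that it is the only nonflat noncollapsed steady gradient soliton in dimension three. For the Yamabe flow, complete gradient solitons were analyzed in \cite{ds}, \cite{csz}, \cite{cmm} and \cite{ma}. The rotationally symmetric steady soliton was shown to be a singularity model by Choi, Daskalopoulos and King \cite{cdk}, following \cite{cd}.

The pseudohermitian notion was introduced by Cao, Chang and Chen \cite{ccc}. All manifolds below are connected and strictly pseudoconvex. We write $W$, $Rm$ and $A$ for the Tanaka-Webster scalar curvature, curvature tensor and torsion.

\begin{definition}\label{def}
A \emph{CR Yamabe soliton} is a pseudohermitian manifold $(M^{2n+1},J,\theta)$ together with a contact vector field $X$ such that, for a constant $\mu$,
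\[
W\theta+\tfrac12L_X\theta=\mu\theta,\qquad L_XJ=0 .
\]
It is \emph{steady} if $\mu=0$, and \emph{complete} if its Carnot-Carath\'eodory distance is complete.
\end{definition}

If $\varphi_t$ is the flow of $X$ on a steady soliton, then $\theta(t)=\varphi_t^*\theta$ solves the CR Yamabe flow
\begin{equation}\label{flow}
\partial_t\theta=-2W\theta .
\end{equation}
For the convergence of this flow on closed manifolds, see \cite{hsw}. Closed solitons have constant $W$, by \cite{ccc} for $n=1$ and by Ho \cite{ho} in general. Much less is known in the complete case. The results of \cite{ccc} and \cite{cchl} concern torsion-free manifolds and variants of Definition \ref{def} of K\"ahler-Ricci type. Ho and Wang \cite{hw} obtained a sign condition on $W$ and listed the soliton structures of the flat Heisenberg group. We know of no earlier complete example of Definition \ref{def} with nonconstant $W$, nor of a confirmation of the expectation in \cite{ccc} that such solitons model singularities of \eqref{flow}.

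In this paper we treat existence, classification and singularity formation in the steady case. Let $\theta_0$ be the flat contact form on the Heisenberg group $\Hh^n=\{(z,y)\in\mathbb C^n\times\R\}$. Let $D$ be the generator of the dilations $\delta_r(z,y)=(rz,r^2y)$, and put
\[
\rho=(|z|^4+y^2)^{1/4},\qquad s=\log\rho .
\]
On $\Hh^n\setminus\{0\}$ there is a unique dilation invariant contact form $\theta_c$ with $W=\frac12$ (Theorem \ref{cyl} below). It plays the role of the round cylinder.

Our first result produces the soliton.

\begin{theorem}\label{A}
For every $n\geq1$ there is a complete $U(n)$-invariant steady CR Yamabe soliton $\theta_*$ on $\Hh^n$, with $X=-D$, such that
\[
W>0,\qquad W(0)=1,\qquad |Rm|+|A|\leq CW .
\]
As $s\to\infty$, it satisfies $\theta_*=\big(s+O(s^{-1/2})\big)\theta_c$ and $2sW\to1$.
\end{theorem}

It is unique under a weak condition at infinity.

\begin{theorem}\label{B}
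Let $\theta=u^{2/n}\theta_0$ be a steady CR Yamabe soliton on $\Hh^n$ with $X=-D-K$, where $K$ is an infinitesimal unitary rotation. Suppose that
\begin{equation}\label{har}
\sup_{r\leq\rho\leq2r}u\leq C\inf_{r\leq\rho\leq2r}u\qquad\text{for all }r\geq1 .
\end{equation}
Then $\theta=\delta_r^*\theta_*$ for some $r>0$.
\end{theorem}

Our main result is a CR counterpart, in dimension three, of the uniqueness theorems of \cite{br} and \cite{ds}.

\begin{theorem}\label{C}
Let $(M^3,J,\theta,X)$ be a complete steady CR Yamabe soliton. Suppose that $W$ is bounded and that $|A|\leq CW$ for some $C>0$. Then either

(i) $W=A=0$, and $M$ is a quotient of $(\Hh^1,\theta_0)$; or

(ii) $(M,J,\theta)$ is isomorphic to $(\Hh^1,c\,\theta_*)$ for some $c>0$.
\end{theorem}

If $u^{2}\theta_0$ is torsion-free on $\Hh^1$, then $u^{-2}$ is the potential of a CR vector field, hence a polynomial. For $\theta_*$ this function is comparable to $\rho^2/\log\rho$ at infinity. So $\theta_*$ has nonzero torsion, and we obtain

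\begin{corollary}
A complete torsion-free three-dimensional steady CR Yamabe soliton with bounded nonnegative $W$ is flat.
\end{corollary}

\begin{remark}
The constant $C$ in Theorem \ref{C} is arbitrary, but the torsion condition cannot be dropped, even if $W>0$ and $A$ is bounded (Remark \ref{example}). We do not claim an analogue of Theorem \ref{C} for $n\geq2$, and we do not treat shrinking or expanding solitons.
\end{remark}

Finally, $\theta_*$ is a singularity model. The initial data below need not have any symmetry or curvature sign.

\begin{theorem}\label{E}
Let $T,a,\gamma,\epsilon_0>0$. Let $\mathring\theta$ be a smooth positive multiple of $\theta_0$ on $\Hh^n$ such that $\mathring\theta<T\theta_c$ on $\Hh^n\setminus\{0\}$ and
\[
\mathring\theta=\big(T-as^{-\gamma}+O(s^{-\gamma-1-\epsilon_0})\big)\theta_c\qquad\text{as }s\to\infty .
\]
Then \eqref{flow} has a unique solution $\theta(t)$ on $[0,T)$ starting at $\mathring\theta$. It is complete, and $|Rm|+|A|$ is bounded on compact subintervals of $(0,T)$. Put
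\[
k(t)=\gamma a^{-1/\gamma}(T-t)^{1+1/\gamma},\qquad \log r(t)=\big(a/(T-t)\big)^{1/\gamma}.
\]
Then, as $t\to T$,

(i) $k(t)^{-1}\delta_{r(t)}^*\theta(t)\to\theta_*$ in $C^\infty_{loc}(\Hh^n)$;

(ii) $k(t)W(0,t)\to1$, and $k(t)\sup_{\Hh^n}(|Rm|+|A|)$ stays bounded.
\end{theorem}

A Riemannian gradient Yamabe soliton is a warped product \cite{csz}, so its study reduces to an ordinary differential equation. Here even a $U(n)$-invariant soliton solves a partial differential equation in two variables, and other methods are needed. We rely on the recent classification of singular solutions of the CR Yamabe equation by Xu and Yang \cite{xy} and by Liao and Zhou \cite{lz}. The form of the data in Theorem \ref{E} is taken from \cite{cdk}. In place of the matched barriers of \cite{cdk}, we use the soliton itself as an upper barrier, together with a weighted $L^1$ estimate.

The paper proceeds as follows. Section 2 collects notation and known estimates. The soliton is constructed in Section 3, and Theorems \ref{A} and \ref{B} are proved in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{C} and \ref{E}. The comparison principle is proved in the Appendix.

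\section{Preliminaries}

We use the conventions of \cite{lee} and \cite{ccc}. When $n=1$, the form $\tilde\theta=u^2\theta$ satisfies
\begin{equation}\label{trans}
\tilde Wu^3=-4\Delta_bu+Wu,\qquad |\tilde A|=\big|(u^{-2})_{11}+iA_{11}u^{-2}\big| .
\end{equation}
On a steady soliton, the evolution equation of $W$ becomes $XW=2(n+1)\Delta_bW+2W^2$. By Bony's maximum principle \cite{bo},
\begin{equation}\label{dich}
W\geq0\quad\Longrightarrow\quad W\equiv0\ \text{ or }\ W>0 .
\end{equation}

The group law of $\Hh^n$ is $(z,y)(z',y')=(z+z',y+y'+2\,\mathrm{Im}\,z\cdot\bar z')$. Put
\[
Z_j=\partial_{z_j}+i\bar z_j\partial_y,\quad \Delta=2\sum_j(Z_j\bar Z_j+\bar Z_jZ_j),\quad p=\frac{n+2}{n},\quad \kappa=\frac{n+2}2 .
\]
Let $B_r(\xi)$ be the balls of the metric $\rho(\xi^{-1}\xi')$, with $B_r=B_r(0)$. Let $\Gamma=c_n\rho^{-2n}$ be the fundamental solution of $-\Delta$. We scale $\theta_0$ so that $\theta=u^{2/n}\theta_0$ has $(n+2)W=-u^{-p}\Delta u$. Then \eqref{flow} is the fast diffusion equation
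\begin{equation}\label{fde}
\partial_tu^p=\Delta u .
\end{equation}
The CR automorphisms of $\Hh^n$ are the \emph{similarities}, generated by left translations, dilations and unitary rotations. If $F^*\theta_0=r^2\theta_0$, we write $F^\#u=r^nu\circ F$. Equation \eqref{fde} is preserved by $F^\#$ and by $u\mapsto k^{-n/2}u(\cdot,kt)$.

Fix $Y=D+K$, with $K$ an infinitesimal unitary rotation. We take $K=0$ in Sections 3 and 6. The map $(s,\omega)\mapsto\exp(sY)\omega$ identifies $\R\times\Sigma$ with $\Hh^n\setminus\{0\}$, where $\Sigma=\{\rho=1\}$. We always write
\[
v=\rho^nu,\qquad Lv=-\rho^{n+2}\Delta u .
\]
The operator $L$ is a multiple of the CR Yamabe operator of $\rho^{-2}\theta_0$. It commutes with $\partial_s=Y$ and is symmetric for the measure $\rho^{-2n-2}d\xi=ds\,d\omega$. Equation \eqref{fde} reads $\partial_tv^p=-Lv$. Thus $\theta$ is a steady soliton with $X=-Y$ exactly when $v(s-t,\omega)$ is a solution, that is,
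\begin{equation}\label{sol}
Lv=\partial_sv^p .
\end{equation}
In that case $W=v_s/(nv)$ and $W(0)=1$.

\begin{theorem}[{\cite[Theorem 1.1]{xy}, \cite[Theorems 1.2 and 1.3]{lz}}]\label{cyl}
Every positive solution of $-\Delta u=\kappa u^p$ on $\Hh^n\setminus\{0\}$ with a nonremovable singularity at $0$ is $U(n)$-invariant. Exactly one of them is homogeneous of degree $-n$.
\end{theorem}

The homogeneous solution was first constructed by Afeltra \cite{af}. We write it as $\rho^{-n}\Psi$. Then $\Psi$ is a smooth positive function on $\Sigma$, $L\Psi=\kappa\Psi^p$, and $\theta_c=\Psi^{2/n}\rho^{-2}\theta_0$.

On functions of $x=|z|^2$ and $y$ we have $\Delta=4x(\partial_x^2+\frac nx\partial_x+\partial_y^2)$. In polar coordinates this gives $Lv=-|z|^2\rho^{-2}(v_{ss}-n^2v+4\Delta_{S^{n+1}}v)$. Hence, for $g=g(s)$,
\begin{equation}\label{Lg}
L(g\Psi)=\kappa\Psi^p(g-qg''),\qquad 0\leq q:=\frac{|z|^2}{\kappa\rho^2\Psi^{p-1}}\leq q_0 ,
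\end{equation}
for a constant $q_0$. In particular,
\begin{equation}\label{chi}
L(\chi\Psi)\geq\kappa(1-q_0\lambda^2)\Psi^p\chi\qquad\text{for }\chi=\sech\lambda(s-S).
\end{equation}

We recall some standard estimates.

\begin{lemma}\label{std}
(i) A smooth solution of \eqref{fde} with $C^{-1}\leq u\leq C$ on a space-time cylinder satisfies interior bounds on all derivatives, depending only on $C$ and the cylinder. If its initial value is Lipschitz, a H\"older bound holds up to the initial time.

(ii) Let $\Omega\subset\Hh^n$ be open and connected, and let $\Omega'\Subset\Omega$ be open. If $u\geq0$ and $\Delta u\leq Cu$ in $\Omega$, then $\int_{\Omega'}u\leq C'\operatorname{ess\,inf}_{\Omega'}u$, with $C'=C'(C,\Omega,\Omega')$.
\end{lemma}

Part (i) follows from the H\"older estimate \cite{sc} for the divergence form equation satisfied by $u^p$, and from the Schauder estimates of \cite{bb}. Part (ii) is the weak Harnack inequality \cite{cdg}.

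By a \emph{subsolution} or \emph{supersolution} of \eqref{fde} we mean a positive continuous function on $\Hh^n\times[0,T)$, locally Lipschitz for $t>0$, which satisfies $\partial_tu^p\leq\Delta u$ or $\partial_tu^p\geq\Delta u$ in distributions. Locally, a maximum of subsolutions is a subsolution, and a minimum of supersolutions is a supersolution. The next two lemmas carry results of Herrero and Pierre \cite{hp} and of B\'enilan and Crandall \cite{bc} over to $\Hh^n$. They are proved in the Appendix.

\begin{lemma}\label{comp}
(i) A subsolution which lies below a supersolution at $t=0$ does so at all later times. No growth condition is needed.

(ii) A positive solution on $\Hh^n\times[0,T)$ satisfies $\Delta u\leq\kappa u^p/t$. Hence a positive solution defined for all $t\in\R$ has $W\geq0$.

(iii) If $\eta=\eta_0^{n+2}$ with $0\leq\eta_0\in C_c^\infty$, then every positive solution satisfies $\big|\frac d{dt}(\int\eta u^p)^{1/\kappa}\big|\leq C_\eta$.
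\end{lemma}

\begin{lemma}\label{exist}
Let $u_0>0$ be bounded and locally Lipschitz. There is a bounded distributional solution $u\geq0$ of \eqref{fde} for $t\geq0$, with initial value $u_0$, such that $\Delta u\leq\kappa u^p/t$ for each $t>0$. At each time, $u$ lies a.e.\ above every subsolution starting below $u_0$, and below every supersolution starting above $u_0$. Wherever $u$ has locally a positive essential lower bound, it is continuous, and smooth if $t>0$.
\end{lemma}

By Lemma \ref{comp}(ii) and \eqref{dich}, a soliton \eqref{sol} on $\Hh^n$ has $W>0$, that is, $v_s>0$.

\section{The Construction of a Steady CR Yamabe Soliton}

Call $v$ an \emph{upper} or \emph{lower barrier} if $\rho^{-n}v(s-t,\omega)$ is a supersolution or a subsolution of \eqref{fde}. Away from the origin this means $Lv\geq\partial_sv^p$ or $Lv\leq\partial_sv^p$, respectively.

\begin{lemma}\label{bar}
There are a lower barrier $v_-$ and an upper barrier $v_+$, both $U(n)$-invariant, such that $v_-\leq v_+$ and $(v_\pm/\Psi)^{2/n}=s+O(1)$ as $s\to\infty$.
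\end{lemma}

\begin{proof}
For $v=\Psi\sigma(s)^{n/2}$, formula \eqref{Lg} gives
\[
Lv-\partial_sv^p=\kappa\Psi^p\sigma^{n/2}\Big(1-\sigma'-q\,\frac{(\sigma^{n/2})''}{\sigma^{n/2}}\Big).
\]
Suppose that $\sigma'=F(\sigma)>0$ and $|\sigma F'|\leq2F$. Then the last term in the bracket has absolute value at most $C_0F^2/\sigma^2$, where $C_0=C_0(n)$.

\emph{The upper barrier.} Define $\sigma_+>0$ by $\sigma_+-C_0/\sigma_+=s$. Then $F=\sigma^2/(C_0+\sigma^2)$ and $1-F\geq C_0F^2/\sigma^2$. So $\Psi\sigma_+^{n/2}$ satisfies the required inequality away from the origin. So does the Jerison-Lee bubble $b=\rho^n((1+|z|^2)^2+y^2)^{-n/2}$, because $\partial_s\log b\leq n$ and
\[
Lb=4n^2b^p\geq(n+2)b^p\geq\partial_sb^p .
\]
Since $\sigma_+\sim C_0/|s|$ as $s\to-\infty$, we can choose $s_1$ with $\Psi\sigma_+(s_1)^{n/2}<b(0,\cdot)$. Put
\[
v_+=\min\{b(s-s_1,\cdot),\Psi\sigma_+^{n/2}\}\ \text{ for }s\leq s_1,\qquad v_+=\Psi\sigma_+^{n/2}\ \text{ for }s\geq s_1 .
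\]
Near the origin $v_+$ is the bubble, so $v_+$ is an upper barrier.

\emph{The lower barrier.} Fix $\Lambda>1$ with $\Lambda^{n/2}\min\Psi>e^n\max\Psi$. For large $N$, let $\sigma_-$ solve
\[
\sigma'=F(\sigma)=1+N^{7/2}\sigma^{-2}\quad(s\geq0),\qquad\sigma(0)=N .
\]
We have $C_0F^2\leq C_0(1+N^{3/2})^2\leq N^{7/2}$. Hence $1-F+C_0F^2/\sigma^2\leq0$, and $\Psi\sigma_-^{n/2}$ satisfies the required inequality for $s\geq0$. Also $\sigma_-=s+O(1)$, and $(\sigma_-^3)'\geq3N^{7/2}$ gives $\sigma_-(1)\geq\Lambda N$ for large $N$. So there is $c>0$ with
\[
c>\Psi\sigma_-(0)^{n/2},\qquad ce^n<\Psi\sigma_-(1)^{n/2}\qquad\text{on }\Sigma .
\]
Let $v_-$ equal $ce^{ns}$ for $s\leq0$, $\max\{ce^{ns},\Psi\sigma_-^{n/2}\}$ for $0\leq s\leq1$, and $\Psi\sigma_-^{n/2}$ for $s\geq1$. Since $Le^{ns}=0$, this is a lower barrier.

Finally replace $v_-$ by $v_-(s-S,\cdot)$ with $S$ large. For $s\geq S+1$ we have $\sigma_-(s-S)\leq s<\sigma_+(s)$. For $s\leq S+1$ we have $v_-(s-S,\cdot)\leq Ce^{n(s-S)}$. This is less than $v_+$, because $v_+\to\infty$ as $s\to\infty$ and $\rho^{-n}v_+$ is positive and continuous on $\Hh^n$.
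\end{proof}

\begin{lemma}\label{V}
Equation \eqref{sol} has a $U(n)$-invariant solution $V$ with $v_-\leq V\leq v_+$, such that $\rho^{-n}V$ is smooth and positive on $\Hh^n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exist} to $u_0=\rho^{-n}v_-$. The solution satisfies $v_-(s-t)\leq v(s,t)\leq v_+(s-t)$, where $\omega$ is omitted. So it is positive and smooth for $t>0$, and it is $U(n)$-invariant by uniqueness.

For $h>0$, the solution $v(s+h,t+h)$ starts above $v_-$, so it lies above $v(s,t)$. Thus $v(s+t,t)$ increases with $t$ to a limit $V\leq v_+$. By Lemma \ref{std}(i), the solutions $\rho^{-n}v(s+h,t+h)$ converge to $\rho^{-n}V(s-t)$ in $C^\infty_{loc}(\Hh^n\times\R)$ as $h\to\infty$. Hence $V$ solves \eqref{sol}.
\end{proof}

\section{Asymptotics and Uniqueness on the Heisenberg Group}

In this section $K$ is arbitrary. Write $L=L_0+L_1\partial_s+L_2\partial_s^2$, where the $L_i$ are differential operators on $\Sigma$. We view functions on $\Sigma$ as $S^1$-invariant functions on the closed CR manifold $N=(\Hh^n\setminus\{0\})/\exp(Y)=S^1\times\Sigma$. On such functions $L=L_0$. So $L_0$ is symmetric, and it is coercive since $L1=n^2|z|^2/\rho^2$.

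\begin{lemma}\label{min}
The function $\Psi$ is the only positive solution of $L_0\phi=\kappa\phi^p$, and it minimizes $\int_\Sigma\phi L_0\phi/\|\phi\|_{p+1}^2$. The operator
\[
\mathcal A=(p\Psi^{p-1})^{-1}L_0-\kappa
\]
is symmetric in $L^2(\Psi^{p-1}d\omega)$, satisfies $\mathcal A\Psi=-\Psi$, and is nonnegative on $\Psi^\perp$.
\end{lemma}

\begin{proof}
A positive solution $\phi$ gives a singular solution $\rho^{-n}\phi$. By Theorem \ref{cyl}, $K\phi=0$. Since $Y\phi=0$, we get $D\phi=0$, and so $\phi=\Psi$.

By the concentration-compactness lemma \cite{li}, a bounded sequence in the Folland-Stein space of $N$ can lose compactness in $L^{p+1}$ only through atoms. An $S^1$-invariant measure has none. Hence the quotient has a nonnegative minimizer. Averaging test functions over $S^1$ shows that it solves the CR Yamabe equation on $N$. It is therefore smooth and positive \cite[\S5]{jl}, and so it is a multiple of $\Psi$.

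The second variation gives $\int\phi L_0\phi\geq p\kappa\int\Psi^{p-1}\phi^2$ whenever $\int\Psi^p\phi=0$. Finally, $\kappa/p-\kappa=-1$.
\end{proof}

\begin{lemma}\label{asym}
Let $u$ be as in Theorem \ref{B}. Then, as $s\to\infty$,
\begin{equation}\label{exp}
(v/\Psi)^{2/n}=s+c_0+O(s^{-1/2})
\end{equation}
for some constant $c_0$. Moreover $s^{-n/2}v\to\Psi$, together with all derivatives in $\omega$ and $\tau=\log s$.
\end{lemma}

\begin{proof}
\emph{Step 1: $v$ is comparable to $s^{n/2}$.} Fix a cutoff $\eta(s)\not\equiv0$ of the form in Lemma \ref{comp}(iii), supported in $(0,1)$. That lemma, applied to the solution $v(s-t,\omega)$, shows that
\[
f(S)=\Big(\int\eta(s-S)v^p\,ds\,d\omega\Big)^{1/\kappa}
\]
is Lipschitz. It is increasing, and by \eqref{har} it is comparable to $v(S,\cdot)^{2/n}$ for $S\geq0$. Together with $v_s>0$, this gives
\begin{equation}\label{temp}
v(s,\cdot)^{2/n}\leq Cf(S)(1+|s-S|)\qquad(S\geq0,\ s\in\R).
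\end{equation}
Taking $S=0$ gives the upper bound.

Let $\chi$ be as in \eqref{chi} with $q_0\lambda^2\leq\frac12$, and put $P(S)=\int\chi\Psi v^p$. By \eqref{temp}, $P$ is comparable to $f^\kappa$. By \eqref{sol} and \eqref{chi},
\[
P'=-\int\chi_s\Psi v^p=\int vL(\chi\Psi)\geq cf^{n/2}\geq cP^{1/p}.
\]
The second equality follows by cutting off $\chi$ and using \eqref{Lg} and \eqref{temp}. Since $1-1/p=1/\kappa$, we obtain $f(S)\geq cS$.

\emph{Step 2: convergence.} For large $S$, the function $S^{-n/2}v(s-St,\omega)$ solves the flow and lies between fixed positive constants for $|s|<1$, $-2<t<-\frac12$. By Lemma \ref{std}(i), $w(\tau,\omega)=s^{-n/2}v$ has bounded derivatives of all orders for large $\tau$. Equation \eqref{sol} becomes
\begin{equation}\label{w}
L_0w-\kappa w^p=pw^{p-1}w_\tau+O(e^{-\tau}).
\end{equation}
Let $E(\phi)=\int_\Sigma\big(\frac12\phi L_0\phi-\frac\kappa{p+1}\phi^{p+1}\big)$, and let $\|\cdot\|$ be the norm of $L^2(\Psi^{p-1}d\omega)$. Then
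\begin{equation}\label{dE}
\tfrac d{d\tau}E(w)\geq c\|w_\tau\|^2-Ce^{-2\tau}.
\end{equation}
As $E(w)$ is bounded, $I(\tau)=\int_\tau^\infty\|w_\tau\|^2$ is finite. The derivative bounds then give $w_\tau\to0$. By \eqref{w} and Lemma \ref{min}, every limit of $w(\tau,\cdot)$ is $\Psi$. So $w\to\Psi$ with all derivatives.

\emph{Step 3: an exponential rate.} Let $\alpha=\alpha(\tau)>0$ maximize $E(\alpha w)$. By \eqref{w},
\[
\alpha^{p-1}=\frac{\int wL_0w}{\kappa\int w^{p+1}}=1+O(\|w_\tau\|+e^{-\tau}).
\]
The maximal value is an increasing function of the quotient in Lemma \ref{min}. Hence
\[
E(\Psi)\leq E(\alpha w)\leq E(w)+C(\alpha-1)^2 .
\]
Integrating \eqref{dE} over $[\tau,\infty)$ now gives $I\leq-CI'+Ce^{-2\tau}$. So $I$ decays exponentially. Summing over unit intervals, we find that $h=w-\Psi$ satisfies $\|h\|=O(e^{-\beta_0\tau})$ for some $0<\beta_0\leq1$.

\emph{Step 4: the expansion.} Let $0<\beta<\beta_0$ with $\beta\neq\frac12$. By interpolation with the derivative bounds, every derivative of $h$ is $O(e^{-\beta\tau})$. By \eqref{Lg},
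\[
s^{-n/2}L(s^{n/2}\Psi)=\kappa\Psi^p+O(e^{-2\tau}).
\]
Also $s^{-n/2}L(s^{n/2}h)=L_0h+O(e^{-(1+\beta)\tau})$. Thus \eqref{sol} gives
\[
h_\tau=\mathcal Ah+O(e^{-2\beta\tau}).
\]
Write $h=x(\tau)\Psi+h^\perp$. By Lemma \ref{min}, $\frac d{d\tau}\|h^\perp\|\geq-Ce^{-2\beta\tau}$. Since $h^\perp\to0$, it follows that $\|h^\perp\|=O(e^{-2\beta\tau})$. Next, $x'=-x+O(e^{-2\beta\tau})$, so $x=ce^{-\tau}+O(e^{-2\beta\tau})$ for some $c\in\R$.

We may therefore replace $\beta_0$ by $\min\{2\beta,1\}$. After finitely many repetitions $\beta_0=1$, and then $\|h-ce^{-\tau}\Psi\|=O(e^{-2\beta\tau})$ for all $\beta<1$. One more interpolation gives $w=\Psi\,(1+c/s+O(s^{-3/2}))$ uniformly. This is \eqref{exp}.
\end{proof}

\textbf{The Proof of Theorem \ref{A}:}

\begin{proof}
The solution $V$ of Lemma \ref{V} satisfies \eqref{har}. From now on we translate it in $s$ so that $c_0=0$ in \eqref{exp}, and we put $\theta_*=V^{2/n}\rho^{-2}\theta_0$. Then $W>0$ and $W(0)=1$. The function $s$ is Lipschitz for the distance of $\rho^{-2}\theta_0$, and $V\to\infty$, so $\theta_*$ is complete.

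By Lemma \ref{asym}, $2sW=2sV_s/(nV)\to1$. The same lemma shows that $S^{-1}\delta_{e^S}^*\theta_*\to\theta_c$ smoothly near $\Sigma$ as $S\to\infty$. Hence $|Rm|+|A|=O(1/s)$, and $|Rm|+|A|\leq CW$.
\end{proof}

\textbf{The Proof of Theorem \ref{B}:}

\begin{proof}
We use the sliding method. After a dilation, $v$ satisfies \eqref{exp} with $c_0=0$. Since $KV=0$, the function $V$ solves \eqref{sol} for the same $Y$. Put $U_b=\rho^{-n}V(s+b,\omega)$. This increases with $b$, and tends to $\infty$ locally uniformly on $\Hh^n$ as $b\to\infty$.

By \eqref{exp}, for each $b_1>0$ there is a compact set outside which $U_b>u$ for all $b\geq b_1$. So $U_b\geq u$ everywhere when $b$ is large. Let $b_0\geq0$ be the infimum of the positive $b$ with this property.

Suppose that $b_0>0$. Both $u$ and $U_{b_0}$ solve $\Delta u+Yu^p+(n+2)u^p=0$ on $\Hh^n$. Their difference is nonnegative, is not identically zero, and solves a linear equation with smooth coefficients. By \cite{bo} it is positive. Then $U_b\geq u$ for some $b<b_0$, a contradiction. Hence $V\geq v$. Exchanging the roles of $v$ and $V$ gives $v=V$.
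\end{proof}

\section{The Structure of Three-dimensional Steady Solitons}

Throughout this section $(M^3,J,\theta,X)$ satisfies the hypotheses of Theorem \ref{C} and has $W>0$. We first identify its CR structure.

\begin{lemma}\label{flat}
The field $X$ is complete, and $(M,J)$ has a complete contact form $\theta'$ with vanishing curvature and torsion.
\end{lemma}

\begin{proof}
\emph{Step 1: $X$ is complete.} Since $W$ is bounded, the local flow $\varphi_t$ changes horizontal lengths by a factor at most $e^{C|t|}$. Fix $x_0$, and $\epsilon>0$ such that the orbit of $x_0$ exists for $|t|\leq\epsilon$. The points with this property form an open set $O$. Let $c:[0,1]\to M$ be a horizontal curve from $x_0$ with $c([0,1))\subset O$. The orbits of these points for $|t|\leq\epsilon$ stay in a bounded set, which is relatively compact. The same holds for the orbit of $c(1)$ while it exists, so $c(1)\in O$. Hence $O=M$, and $X$ is complete.

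\emph{Step 2: a flat limit.} For $t\geq0$ write $\theta_t=\varphi_t^*\theta=u_t^2\theta$. These forms are complete and satisfy the same curvature hypotheses as $\theta$. Put $P_t=W_{\theta_t}u_t^2=-\frac12\partial_t(u_t^2)$. Then
\[
u_t\leq1,\qquad0\leq P_t\leq C,\qquad\int_0^\infty P_t\,dt\leq\tfrac12 .
\]
So $P_{t_j}\to0$ in $L^1_{loc}$ for some $t_j\to\infty$. By \eqref{trans}, $h_j=u_{t_j}/u_{t_j}(x_0)$ satisfies
\[
4\Delta_bh_j=(W-P_{t_j})h_j,\qquad\big|(h_j^{-2})_{11}+iA_{11}h_j^{-2}\big|\leq CP_{t_j}h_j^{-2}.
\]
By the Harnack and H\"older estimates \cite[\S5]{jl}, a subsequence converges locally uniformly to some $h>0$. In the limit, $4\Delta_bh=Wh$ and $(h^{-2})_{11}+iA_{11}h^{-2}=0$ in distributions. Thus $h$ is smooth, and $\theta'=h^2\theta$ is flat.

\emph{Step 3: a gradient bound.} Fix $t$ and write $\theta_t=w^{-2}\theta'$, so that $w=h/u_t$. We compute in local Heisenberg charts of $\theta'$, with $Z_1=\frac12(e_1-ie_2)$, $\Delta=e_1^2+e_2^2$ and $\nabla=(e_1,e_2)$. Since $\theta_t$ has bounded torsion, \eqref{trans} bounds the trace-free part of the symmetrized horizontal Hessian of $w^2$, uniformly in $t$. Since $\Delta w^{-1}\leq0$, we have $\Delta w^2\geq6|\nabla w|^2$.

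Consider a maximal horizontal geodesic of the Tanaka-Webster connection of $\theta'$. In a chart it is an integral curve of $\cos\alpha\,e_1+\sin\alpha\,e_2$ with $\alpha$ constant. Along it, $(w^2)''\geq3w'^2-C_1$ with $C_1>0$ independent of $t$. That is,
\[
2ww''\geq w'^2-C_1 .
\]
So $(w'^2-C_1)/w$ is nondecreasing wherever $w'>0$. If $w'>\sqrt{C_1}$ at one point, then $w'\geq\sqrt{C_1+cw}$ from there on, for some $c>0$. The remaining $\theta_t$-length of the geodesic is a constant times $\int dw/(ww')$, which is finite. By completeness, the geodesic converges to a point of $M$. Then $w$ is bounded along it, so its remaining parameter interval is finite and it can be extended. This is a contradiction. Hence $|\nabla w|\leq\sqrt{C_1}$.

\emph{Step 4: completeness.} Suppose that a divergent horizontal path from $x$ has finite $\theta'$-length $l$. Its $\theta_t$-length is infinite, so $\inf w=0$ along it. Step 3 gives $w(x)\leq Cl$. For $t=t_j$ we have $w(x)\geq h(x)/h_j(x)\to1$. Thus $l\geq1/C$, with $C$ independent of the path. This fails for a short tail of the path. So $\theta'$ is complete.
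\end{proof}

The developing map of $\theta'$ is a covering, so the universal cover of $(M,\theta')$ is $(\Hh^1,\theta_0)$. There $\theta=u^2\theta_0$, and $Y=-X$ generates a group of similarities. Since $W>0$,
\begin{equation}\label{mono}
\exp(tY)^\#u\geq u\qquad(t\geq0).
\end{equation}
If $Y$ has a dilation part, it has a zero. Otherwise it preserves $\theta_0$, and it has no zero because $Yu>0$. After a conjugation, and a rescaling of $\theta$ and $X$, we are in one of three cases:

\smallskip
(a) $Y=D+K$, where the sign of $D$ is forced by $W(0)>0$;

(b) $Y\neq0$ generates left translations;

(c) $Y=K+c\,\partial_y$, with $K\neq0$ and $c\neq0$.
\smallskip

We shall prove a Harnack inequality for $u$ in all three cases. By \eqref{trans}, there is $C_*>0$ such that $u$ belongs to the class $\mathcal P$ of smooth positive functions on $\Hh^1$ with
\[
|Z_1Z_1(U^{-2})|\leq-C_*U^{-3}\Delta U .
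\]
Let $\overline{\mathcal P}$ be its closure in $L^1_{loc}$. Both classes are invariant under similarities and positive constant factors, and they consist of superharmonic functions.

For a nonnegative superharmonic $U$ on $\Hh^1$, let $\mu_U=-\Delta U$, and let $m_U(\xi,r)$ be the average of $U$ over $B_r(\xi)$. We recall from potential theory \cite{blu} that $U=\Gamma*\mu_U+c$ with a constant $c\geq0$, and that
\begin{equation}\label{pot}
m_U(\xi,r)\leq C\inf_{B_r(\xi)}U,\qquad\mu_U(B_r(\xi))\leq Cr^2m_U(\xi,r).
\end{equation}
Families of such functions which are bounded in $L^1_{loc}$ are precompact there. The next lemma is where dimension three is essential.

\begin{lemma}\label{liou}
Let $U\in\overline{\mathcal P}$ satisfy $m_U(\xi,r)\leq C/r$ for all $\xi$ and $r$. Suppose that $U(g\xi)\geq U(\xi)$ a.e.\ for some $g\neq0$ in $\Hh^1$. Then $U=0$.
\end{lemma}

\begin{proof}
Suppose that $U\neq0$. Passing to the increasing limit of $U(g^j\xi)$, we may assume that $U$ is invariant under $g$. By the decay of the averages, $U=\Gamma*\mu_U$, so $\mu_U\neq0$. By \eqref{pot}, $\mu_U(B_r)\leq Cr$.

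If $g$ were central, then for large $r$ the ball $B_r$ would contain $cr^2$ disjoint translates of a ball of positive mass. This is impossible. So after a rotation and a dilation, $g=(1,y_0)$. Write $z=x_1+ix_2$. The slab $\Omega=\{0\leq x_1<1\}$ is a fundamental domain for $g$. If $\Omega'\subset\Omega$ is compact and $r$ is large, the sets $g^j\Omega'$ with $|j|\leq r$ are disjoint and lie in $B_{Cr}$, where $C$ is independent of $\Omega'$. Hence $0<\mu_U(\Omega)<\infty$.

Put $U_r=r\,U\circ\delta_r$. For $f\in C_c(\Hh^1)$,
\[
\int f\,d\mu_{U_r}=\int_\Omega\frac1r\sum_{j\in\mathbb Z}f\big(\delta_{1/r}(g^j\xi)\big)\,d\mu_U(\xi)\longrightarrow\mu_U(\Omega)\int_\R f(x_1,0)\,dx_1
\]
as $r\to\infty$. Indeed, the sum has $O(r)$ nonzero terms uniformly in $\xi\in\Omega$, so dominated convergence applies. The $U_r$ satisfy the same bound on averages as $U$. So a subsequence converges to some $U_\infty\in\overline{\mathcal P}$, which is a positive multiple of the potential of the line $\ell=\{x_2=y=0\}$. This function is homogeneous of degree $-1$, invariant under left translation by $\ell$, and harmonic off $\ell$.

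Choose $\tilde U_j\in\mathcal P$ converging to $U_\infty$. By \eqref{pot} they are locally uniformly bounded below by positive constants. Hence $\tilde U_j^{-2}\to\phi:=U_\infty^{-2}$ in $L^1_{loc}$. The nonnegative functions $-\Delta\tilde U_j$ tend to zero in $L^1_{loc}(\Hh^1\setminus\ell)$. The definition of $\mathcal P$ then gives $Z_1Z_1\phi=0$ off $\ell$. In particular, $(e_1e_2+e_2e_1)\phi=0$ there.

By invariance, $\phi$ depends only on $x_2$ and $\eta=y+2x_1x_2$. On such functions $e_1=4x_2\partial_\eta$ and $e_2=\partial_{x_2}$, so
\[
(e_1e_2+e_2e_1)\phi=8x_2\phi_{x_2\eta}+4\phi_\eta .
\]
By homogeneity, $\phi=c\eta$ with $c>0$ on $\{x_2=0,\ \eta>0\}$. There the right side equals $4c$, a contradiction.
\end{proof}

Call $B_R(\xi)$ \emph{admissible} if $Y$ has no zero in $B_{2R}(\xi)$.

\begin{lemma}\label{morrey}
There are $\alpha\in(0,1)$ and $C$ such that
\[
m_u(\xi,r)\leq C(R/r)^\alpha\,m_u(\xi,R)
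\]
whenever $B_R(\xi)$ is admissible and $0<r\leq R$.
\end{lemma}

\begin{proof}
Suppose that this fails for $C=j$ and $\alpha_j=1-1/j$ on an admissible ball $B_{R_j}(\xi_j)$. For $\xi$ in this ball let $d(\xi)=R_j-\rho(\xi_j^{-1}\xi)$. The supremum of
\[
\Big(\frac{d(\xi)}{R_j}\Big)^4\Big(\frac r{d(\xi)}\Big)^{\alpha_j}\frac{m_u(\xi,r)}{m_u(\xi_j,R_j)},\qquad0<r\leq d(\xi),
\]
is finite and at least $j$. Choose $(\zeta_j,r_j)$ realizing at least half of it. The last factor is at most $(R_j/r)^4$, so $r_j/d(\zeta_j)\to0$.

Put $F_j(\xi)=\zeta_j\delta_{r_j}\xi$ and $U_j=u\circ F_j/m_u(\zeta_j,r_j)\in\mathcal P$. Then $m_{U_j}(0,1)=1$, and $\limsup_jm_{U_j}(\xi,r)\leq2/r$ for each fixed $\xi$ and $r$. A subsequence converges to a nonzero $U\in\overline{\mathcal P}$ with $m_U(\xi,r)\leq2/r$.

Let $Y_j=F_j^*Y$. By \eqref{mono}, $\exp(tY_j)^\#U_j\geq U_j$ for $t\geq0$. To contradict Lemma \ref{liou}, it suffices to find $t_j>0$ such that $\exp(t_jY_j)$ subconverges to a nontrivial left translation. Write $Y_j=Y'+Y_j''$, where $Y'$ is the dilation and rotation part of $Y$, and $Y_j''$ generates left translations. The components of $Y_j''$ are the horizontal components of $Y(\zeta_j)$ divided by $r_j$, and the vertical component divided by $r_j^2$, taken in the left invariant frame. If $Y'=0$ or $|Y_j''|\to\infty$, we take $t_j=1/|Y_j''|$.

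In case (b), $Y'=0$. In case (a), $Y$ is dilation invariant and has no zero on $\Sigma$, while $\rho(\zeta_j)/r_j\geq R_j/r_j\to\infty$. So $|Y_j''|\to\infty$. In case (c), the horizontal part of $Y$ is comparable to $|z|$ and its vertical part is $c+O(|z|^2)$. So $|Y_j''|\to\infty$ along any subsequence with $r_j\to0$.

There remains case (c) with $\inf r_j>0$. If $t_0$ is the period of $K$, then $\exp(t_0Y_j)$ is the translation by $(0,ct_0/r_j^2)$. These are bounded and nontrivial, so suitable positive powers subconverge to a nontrivial translation.
\end{proof}

We now use the flow to improve this to a pointwise bound.

\begin{lemma}\label{harnack}
There is $C$ such that $u(\xi)\leq C\inf_{B_R(\xi)}u$ for every admissible ball.
\end{lemma}

\begin{proof}
We begin with an estimate of Adams type \cite{ad}. Let $U>0$ be superharmonic on $\Hh^1$, let $0<\alpha<1$, and suppose that
\begin{equation}\label{M1}
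m_U(\zeta,r)\leq Cr^{-\alpha}\qquad(\zeta\in B_b,\ r\leq1).
\end{equation}
We claim that for $b'<b$ and all small $r$,
\begin{equation}\label{M3}
m_{U^3}(\zeta,r)\leq C'r^{-3\alpha}\qquad(\zeta\in B_{b'}).
\end{equation}
Let $\nu$ be the restriction of $\mu_U$ to $B_{2r}(\zeta)$. The function $U-\Gamma*\nu$ is nonnegative and harmonic in that ball. So it is at most $Cr^{-\alpha}$ on $B_r(\zeta)$. On $B_r(\zeta)$ we also have
\[
\Gamma*\nu\leq C\sum_{j\geq0}G_j,\qquad G_j(\xi)=r_j^{-2}\nu(B_{r_j}(\xi)),\quad r_j=2^{2-j}r .
\]
By \eqref{pot} and Fubini's theorem, $G_j\leq Cr_j^{-\alpha}$ there, and the average of $G_j$ is at most $C(r_j/r)^2r^{-\alpha}$. Hence the average of $G_j^3$ is at most $Cr^{-3\alpha}(r_j/r)^{2-2\alpha}$. Minkowski's inequality gives \eqref{M3}.

Now let $u(\cdot,t)=\exp(-tY)^\#u$. It solves \eqref{fde} and decreases in $t$. Each $u(\cdot,t)$ satisfies Lemma \ref{morrey} with the same constants. Translate, dilate and rescale this solution so that the given ball becomes $B_{10}$ and the average over it at time $0$ is $1$. Call the result $U(t)$.

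By Lemma \ref{morrey}, $U(0)$ satisfies \eqref{M1} with $b=5$. So $\int_{B_4}U(0)^3\leq C$ by \eqref{M3}. Lemma \ref{comp}(iii) gives $\int_{B_3}U(-1)^3\leq C$. By Lemma \ref{morrey} again, $U(-1)$ satisfies \eqref{M1} with $b=2$.

Suppose that $U(t)$ satisfies \eqref{M1} for some $t\in[-1,0)$, and let $t<t'\leq0$. The function $\Phi=\int_t^{t'}U$ satisfies
\[
(t'-t)U(t')\leq\Phi\leq U(t),\qquad-\Delta\Phi=U(t)^3-U(t')^3\leq U(t)^3 .
\]
Thus $\Phi-\Gamma*(U(t)^3\mathbf 1_{B_{b'}})$ is subharmonic in $B_{b'}$ and at most $U(t)$. It is therefore uniformly bounded above on any smaller ball $B_{b''}$. Splitting the potential into dyadic annuli and using \eqref{M3}, we get
\[
m_{U(t')}(\zeta,r)\leq\frac C{t'-t}\Big(1+\sum_{j\geq0,\ 2^jr\leq1}(2^jr)^{2-3\alpha}\Big)\qquad(\zeta\in B_{b''},\ r\leq1).
\]
If $\alpha>\frac23$, then $U(t')$ satisfies \eqref{M1} on $B_{b''}$ with exponent $3\alpha-2$. If $\alpha<\frac23$, then $U(t')$ is uniformly bounded there.

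Each step triples $1-\alpha$, and the value $\frac23$ is avoided by increasing the initial $\alpha$ slightly. After a fixed number of steps we obtain $U(0,0)\leq C$. This says that $u(\xi)\leq Cm_u(\xi,R)$, and \eqref{pot} finishes the proof.
\end{proof}

\textbf{The Proof of Theorem \ref{C}:}

\begin{proof}
The hypothesis gives $W\geq0$. If $W\equiv0$, then $A=0$ and (i) holds. Otherwise $W>0$ by \eqref{dich}, and the lemmas above apply.

In cases (b) and (c) every ball is admissible, so Lemma \ref{harnack} gives $\sup u\leq C\inf u$. Then $u\circ\exp(-tY)$ solves \eqref{fde} on $\Hh^1\times\R$ and lies between two positive constants. Lemma \ref{std}(i), applied on parabolic cylinders of radius $R$, gives $|\nabla u|\leq C/R$ for all $R$. So $u$ is constant, which contradicts $W>0$.

Thus we are in case (a). Deck transformations preserve $Y$, so they fix its only zero and are trivial. Hence $M=\Hh^1$. Lemma \ref{harnack} and a chain of balls give \eqref{har}. Theorem \ref{B} now gives (ii).
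\end{proof}

\begin{remark}\label{example}
Let $G$ be the simply connected Lie group with
\[
[e_1,e_2]=e_2-2\mathbf T,\qquad[e_1,\mathbf T]=e_2,\qquad[e_2,\mathbf T]=0 .
\]
Let $e^1,e^2,\theta$ be the dual left invariant coframe, and put $Je_1=e_2$. The structure equations give $\theta_1{}^1=-i(e^2+\frac12\theta)$, $W=0$ and $|A_{11}|=\frac12$. We have $e^1=dx$ for a homomorphism $x:G\to\R$, and $2\Delta_bF(x)=F''-F'$.

For small $\epsilon>0$, let $F$ be a solution of $F'=F-F^3-\epsilon$ which increases between the two positive zeros of the right side. By \eqref{trans}, the complete form $F^2\theta$ has bounded torsion and bounded curvature $W=6F'/F>0$. It is a steady soliton for any right invariant field $X$ with $Xx=-6$. As $x\to\pm\infty$, $W$ tends to zero but $|A|$ does not. So this soliton is not among those of Theorem \ref{C}.
\end{remark}

\section{Type II Singularities of the CR Yamabe Flow}

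\textbf{The Proof of Theorem \ref{E}:}

\begin{proof}
Write $\mathring\theta=u_0^{2/n}\theta_0$, and let $u$ be given by Lemma \ref{exist}. Since $u_0\geq c\rho^{-n}$ at infinity, $u_0$ lies above a small multiple of a bubble, which shrinks homothetically under \eqref{fde}. So $u$ is positive and continuous for small $t$. Uniqueness follows from Lemma \ref{comp}.

Put $h(s)=T-as^{-\gamma}$, and fix $0<\beta<\min\{\frac12,\frac1{\gamma+1},\frac{\epsilon_0}{\gamma+1}\}$. For large $S$ let
\[
k=h'(S)=a\gamma S^{-\gamma-1},\qquad t_S=h(S),\qquad l(s)=t_S+k(s-S).
\]
We compare $v$ with the exact solution
\[
\bar v(s,\omega,t)=k^{n/2}\,V\Big(\frac{l(s)-t}k+k^\beta,\ \omega\Big).
\]
All constants below are independent of $S$.

\emph{Step 1: $v\leq\bar v$.} It suffices to check this at $t=0$. For $s\geq-S$ we have $l(s)\geq T-CS^{-\gamma}$, so \eqref{exp} gives
\begin{equation}\label{init}
(\bar v/\Psi)^{2/n}=l(s)+k^{1+\beta}+O(k^{3/2})\qquad\text{at }t=0 .
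\end{equation}
For $s\geq S/2$ the claim follows, because $h\leq l$ by concavity and $S^{-\gamma-1-\epsilon_0}=o(k^{1+\beta})$. For $0<s\leq S/2$ we have $l-h\geq cs^{-\gamma}$. This exceeds the error term of $\mathring\theta$ when $s\geq S_0$, for a fixed $S_0$. For $-S\leq s\leq S_0$ we use \eqref{init} and $\sup_{s\leq S_0}(v_0/\Psi)^{2/n}<T$. Finally, $V(x,\cdot)\geq c\min\{e^{nx},1\}$. So for $s\leq-S$,
\[
\rho^{-n}\bar v\geq ck^{n/2}\min\{e^{nl(0)/k},e^{nS}\}\geq\sup u_0 .
\]

\emph{Step 2: an $L^1$ estimate.} Let $\lambda,\nu>0$ be small, let $\chi=\sech\lambda(s-S)$, and put
\[
H(t)=\int(\bar v^p-v^p)\Psi\chi\,ds\,d\omega\geq0 .
\]
For $|s-S|\leq S/2$, \eqref{init} and Taylor's formula give $\bar v^p-v^p\leq Ck^{1+\beta}(1+(s-S)^2)$ at $t=0$. Also $\bar v^{2/n}\leq C(1+|s-S|)$ for all $s$ and all $t\geq0$. Hence $H(0)\leq Ck^{1+\beta}$. The same bound shows that the region $|s-S|\geq k^{-\nu}$ contributes at most $\vartheta=C\exp(-\lambda k^{-\nu}/2)$ to $H(t)$.

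By the flow equation and \eqref{chi},
\[
H'=-\int(\bar v-v)L(\chi\Psi)\leq-\kappa(1-q_0\lambda^2)\int(\bar v-v)\Psi^p\chi\leq0 .
\]
We have $\bar v-v\geq(\bar v^p-v^p)/(p\bar v^{2/n})$. For $t\leq t_S$ and $|s-S|\leq k^{-\nu}$, \eqref{exp} gives $(\bar v/\Psi)^{2/n}\leq t_S-t+2k^{1-\nu}$. Therefore
\[
H'\leq-\frac{b\,(H-\vartheta)}{t_S-t+2k^{1-\nu}}\quad(t\leq t_S),\qquad b=\frac n2(1-q_0\lambda^2).
\]
Integrating gives $H(t)\leq Ck^{1+\beta}(t_S-t+2k^{1-\nu})^b+\vartheta$ for $t\leq t_S$.

Put $\sigma(t)=(t_S-t)_++k$, and choose $\lambda$ and $\nu$ with $n(\nu+q_0\lambda^2)\leq\beta$. Since $\sigma\geq k$ and $H$ is nonincreasing, we conclude that
\begin{equation}\label{L1}
H(t)\leq Ck^{1+\beta/2}\sigma(t)^{n/2}\leq Ck^{\beta/2}\sigma(t)^\kappa\qquad\text{for all }t\geq0 .
\end{equation}

\emph{Step 3: the outer region.} Fix $t_1>0$, and let $t_1\leq t\leq t_S$ and $\sigma=\sigma(t)$. Consider the rescaled solution
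\[
\sigma^{-n/2}v(S+s,\omega,t+\sigma t'),\qquad|s|<2,\quad-c\leq t'\leq0,
\]
where $c=c(t_1)$ is so small that $t+\sigma t'\geq t_1/2$. By \eqref{exp}, the same rescaling of $\bar v$ lies between two positive constants. By \eqref{L1}, the $p$-th powers of the two rescalings differ by $O(k^{\beta/2})$ in $L^1$ at each time.

The inequality $\Delta u\leq\kappa u^p/t$ and the upper bound allow us to apply Lemma \ref{std}(ii). It gives a uniform positive lower bound on $|s|<1$ when $S$ is large. Lemma \ref{std}(i) then gives
\begin{equation}\label{outer}
v\geq c\,\sigma(t)^{n/2},\qquad|Rm|+|A|\leq C/\sigma(t)\qquad\text{at }s=S,\quad t_1\leq t\leq t_S .
\end{equation}
If $t_1\leq t\leq t_2<T$, this applies to all large $S$, with $\sigma\geq c$. Lemma \ref{std}(ii) spreads the positivity to every compact subset of $\Hh^n$. So $\theta(t)$ is smooth and complete for $0<t<T$, with the stated curvature bounds.

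\emph{Step 4: the inner region.} Put
\[
u_S=\rho^{-n}k^{-n/2}v(S+s,\omega,t_S+kt').
\]
By Step 1, $u_S\leq\rho^{-n}V(s-t'+k^\beta,\omega)$, which is locally uniformly bounded on $\Hh^n\times\R$. By \eqref{L1}, as $S\to\infty$ we have $u_S\to\rho^{-n}V(s-t',\omega)$ in $L^1_{loc}(\Hh^n)$, locally uniformly in $t'$. Also $\Delta u_S\leq Cku_S^p$. Lemma \ref{std}(ii) gives locally uniform positive lower bounds, and Lemma \ref{std}(i) gives convergence in $C^\infty_{loc}$.

For $t$ near $T$, take $S=S(t)=\log r(t)$. Then $t_S=t$ and $k=k(t)$, so the convergence at $t'=0$ is (i). It gives $k(t)W(0,t)\to1$, and $|Rm|+|A|\leq C/k(t)$ on $\{s\leq S(t)\}$. For $S\geq S(t)$ we have
\[
h(S)-t+h'(S)\geq h'(S(t)+1)\geq ck(t).
\]
So \eqref{outer} gives the same bound on $\{s\geq S(t)\}$. This proves (ii).
\end{proof}

\section{Appendix}

We prove Lemmas \ref{comp} and \ref{exist}, following the Euclidean arguments of \cite{hp} and \cite{bc}.

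\begin{proof}[Proof of Lemma \ref{comp}]
Since $np=n+2$, the cutoff in (iii) satisfies $|\Delta\eta|\leq C\eta^{1/p}$. Hence $|\frac d{dt}\int\eta u^p|\leq C(\int\eta u^p)^{1/p}$, which is (iii).

For (i), let $u$ be a subsolution and $\bar u$ a supersolution. Test the difference of the two inequalities against a nonnegative test function times $\min\{1,(u-\bar u)_+/\epsilon\}$, and let $\epsilon\to0$. This gives Kato's inequality: for $0\leq\eta\in C_c^\infty$,
\begin{equation}\label{kato}
\int\eta\,(u^p-\bar u^p)_+\,\Big|_0^t\leq\int_0^t\!\!\int(u-\bar u)_+\Delta\eta .
\end{equation}
Suppose that $u\leq\bar u$ at $t=0$. Let $\eta$ be a translate and dilate of a fixed cutoff as in (iii), equal to $1$ on $B_r(\xi)$. Since $(u-\bar u)_+^p\leq(u^p-\bar u^p)_+$, the function $f=r^{-2n-2}\int\eta(u^p-\bar u^p)_+$ satisfies $f(t)\leq Cr^{-2}\int_0^tf^{1/p}$. Hence $f(t)\leq C(t/r^2)^\kappa$.

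By \eqref{kato}, $\Phi=\int_0^t(u-\bar u)_+$ is subharmonic. By the last estimate, its averages over $B_r(\xi)$ tend to zero as $r\to\infty$. The mean value inequality gives $\Phi=0$, and \eqref{kato} then gives $u\leq\bar u$.

For (ii), let $k>1$. The solution $k^{-n/2}u(\cdot,kt)$ starts below $u$, so it stays below $u$. Differentiating at $k=1$ gives $t\,\partial_tu\leq\frac n2u$, that is, $\Delta u\leq\kappa u^p/t$. For the last assertion, let the initial time tend to $-\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
On a compact quotient of $\Hh^n$, smooth positive data have a short time solution. The maximum principle keeps it between its initial bounds, and Lemma \ref{std}(i) continues it for all time. Approximate $u_0+1/j$ locally by smooth data which are periodic for larger and larger lattices. Lemma \ref{std}(i) then yields a solution $u_j$ with initial value $u_0+1/j$ and $1/j\leq u_j\leq\sup u_0+1$.

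By Lemma \ref{comp}, the $u_j$ decrease to a limit $u$, which lies above every subsolution starting below $u_0$. The equation, the inequality in Lemma \ref{comp}(ii), and \eqref{kato} all pass to the limit. The comparison argument used only \eqref{kato}, so $u$ lies a.e.\ below every supersolution starting above $u_0$. Where $u$ has a positive essential lower bound, so do all the $u_j$, and Lemma \ref{std}(i) gives the regularity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975).

\bibitem{af} C. Afeltra, \emph{Singular solutions of the Yamabe problem in the Heisenberg group and their bifurcation}, arXiv:2012.12706.

\bibitem{bc} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{blu} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.

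\bibitem{bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem{bb} M. Bramanti and L. Brandolini, \emph{Schauder estimates for parabolic nondivergence operators of H\"ormander type}, J. Differential Equations 234 (2007).

\bibitem{br} S. Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013).

\bibitem{ccc} H.-D. Cao, S.-C. Chang and C.-W. Chen, \emph{On three-dimensional CR Yamabe solitons}, arXiv:1408.2922.

\bibitem{csz} H.-D. Cao, X. Sun and Y. Zhang, \emph{On the structure of gradient Yamabe solitons}, Math. Res. Lett. 19 (2012).

\bibitem{cdg} L. Capogna, D. Danielli and N. Garofalo, \emph{An embedding theorem and the Harnack inequality for nonlinear subelliptic equations}, Comm. Partial Differential Equations 18 (1993).

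\bibitem{cmm} G. Catino, C. Mantegazza and L. Mazzieri, \emph{On the global structure of conformal gradient solitons with nonnegative Ricci tensor}, Commun. Contemp. Math. 14 (2012).

\bibitem{cchl} D.-C. Chang, S.-C. Chang, Y. Han and C. Lin, \emph{On the CR Poincar\'e-Lelong equation, Yamabe steady solitons and structures of complete noncompact Sasakian manifolds}, arXiv:1804.03526.

\bibitem{cd} B. Choi and P. Daskalopoulos, \emph{Yamabe flow: steady solitons and type II singularities}, arXiv:1709.03192.

\bibitem{cdk} B. Choi, P. Daskalopoulos and J. King, \emph{Type II singularities on complete non-compact Yamabe flow}, arXiv:1809.05281.

\bibitem{ds} P. Daskalopoulos and N. Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. 240 (2013).

\bibitem{hp} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985).

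\bibitem{ho} P. T. Ho, \emph{A note on compact CR Yamabe soliton}, arXiv:1412.4334.

\bibitem{hsw} P. T. Ho, W. Sheng and K. Wang, \emph{Convergence of the CR Yamabe flow}, Math. Ann. 373 (2019).

\bibitem{hw} P. T. Ho and K. Wang, \emph{CR Yamabe constant, CR Yamabe flow and its soliton}, arXiv:2007.02019.

\bibitem{jl} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987).

\bibitem{lee} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986).

\bibitem{lz} Y. Liao and N. Zhou, \emph{Global classification and asymptotics for the CR Yamabe equation with an isolated singularity}, arXiv:2612.26787.

\bibitem{li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985).

\bibitem{ma} S. Maeta, \emph{Complete gradient Yamabe solitons}, arXiv:2610.21078.

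\bibitem{sc} L. Saloff-Coste, \emph{Parabolic Harnack inequality for divergence form second order differential operators}, Potential Anal. 4 (1995).

\bibitem{xy} M. Xu and H. Yang, \emph{Isolated singularities of the CR Yamabe equation on the Heisenberg group II}, arXiv:2612.32904.

\end{thebibliography}

\end{document}
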